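\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newcommand{\D}{\mathbb{D}}

\title{\bf Restricted Domains and the Complexity of Arrow's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of recognizing the preference domains that admit a non-dictatorial social welfare function satisfying independence of irrelevant alternatives and the Pareto principle. When all voters share one explicitly listed domain, we show that the problem is NP-complete, with or without indifference and for every number of voters from two upwards. When each voter has a domain of her own, it is NEXP-complete. Hence, without any unproved complexity assumption, voter-specific domains have no characterization by short certificates of the kind Kalai and Muller obtained for common domains. On \textit{connected} common domains the difficulty disappears: Arrow's theorem holds exactly when an explicit directed graph is strongly connected.
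\end{abstract}

\section{Introduction}

Social choice theory asks how individual rankings can be combined into a collective one. By the theorem of \citet{Arrow}, if preferences are unrestricted, independence of irrelevant alternatives and the Pareto principle leave only dictatorship. If preferences are single-peaked, majority rule escapes this conclusion \citep{Black}. A domain on which Arrow's axioms can all be met is called \textit{Arrow-consistent}. A large literature, surveyed by \citet{LW}, seeks to determine which domains these are.

The main general result is that of \citet{KM}; see also \citet{Maskin}. They assume that all voters draw strict preferences from the same domain. Such a domain is Arrow-consistent exactly when it is \textit{decomposable}, meaning that some set of ordered pairs of alternatives satisfies certain closure conditions. This result leaves two questions. First, it gives no way of finding the set, and \citet{STV} ask whether Arrow-consistency can be tested in polynomial time. Second, it does not apply when voters face different restrictions, as they typically do in economic environments.

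We determine the complexity of the problem in both settings. Our results are the following.

\begin{enumerate}
\item Connected Domains: A connected common domain is Arrow-consistent if and only if its \textit{decisiveness graph} is not strongly connected (Theorem \ref{T1}).

\item Common Domains: For every $n\geq 2$, recognizing Arrow-consistent common domains is NP-complete, even if preferences are strict. The problem stays in NP when indifference is allowed and $n$ is part of the input (Theorem \ref{T2}).

\item Voter-specific Domains: Recognizing Arrow-consistent products of individual domains is NEXP-complete, even if preferences are strict (Theorem \ref{T3}). In particular, this problem belongs to neither NP nor coNP.
\end{enumerate}

All three results concern the spread of decisiveness from one pair of alternatives to an overlapping pair. On a connected domain, every constraint imposed by transitivity reduces to steps that involve two pairs. On other domains some constraints involve three pairs in an essential way. We build domains on which one voter must prevail on all pairs outside a prescribed family. If she is overruled once within the family, she must be overruled on further pairs, and these pairs describe a satisfying assignment of a given formula.

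The closest work is that of \citet{KM} and \citet{STV}. The latter express decomposability as the feasibility of an integer program, an approach that \citet{BCT} extend to social indifference. For a common domain of strict preferences, these results put the problem in NP. We know of no earlier hardness result for it. For a related problem, in which the collective outcome must itself lie in the domain, \citet{KKL} give a polynomial-time algorithm. Our results show that Arrow's problem behaves differently.

Section \ref{S2} sets out the model. Section \ref{S3} treats common domains and Section \ref{S4} voter-specific ones. Section \ref{S5} compares the results with earlier work, and Section \ref{S6} lists some remaining questions. Proofs are collected in the Appendix.

\section{The Framework}\label{S2}

There is a finite set $A$ of $m\geq 3$ alternatives and a set $N=\{1,\dots,n\}$ of $n\geq 2$ voters. A preference is a weak order $R$ on $A$, with strict part $P$. Linear orders are written as words, best alternative first. A \emph{domain} is a non-empty set of preferences. We say that the \emph{pattern} $xyz$ \emph{occurs} in a domain if $x\,P\,y\,P\,z$ for one of its members. An ordered pair $(x,y)$, also written $xy$, is \emph{contested} if one member strictly prefers $x$ to $y$ and another strictly prefers $y$ to $x$.

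Voter $i$ has a domain $\D_i$. If $\D_i=\D$ for all $i$, we call $\D$ a \emph{common domain}.

\begin{defn}
A \emph{social welfare function} (swf) $F$ assigns to each profile in $\D_1\times\dots\times\D_n$ a weak order $\succsim$ on $A$, with strict part $\succ$.
\end{defn}

The social ordering need not belong to any voter's domain.

\begin{defn}
An swf is \emph{Arrovian} if it satisfies the following two conditions.
\begin{enumerate}
\item \textbf{Independence}: the social ranking of two alternatives depends only on the voters' rankings of those two alternatives.
\item \textbf{Pareto principle}: if $x\,P_i\,y$ for all $i\in N$, then $x\succ y$.
\end{enumerate}
\end{defn}

\begin{defn}
Voter $i$ is a \emph{dictator} if, at every profile, $x\,P_i\,y$ implies $x\succ y$. The product $\D_1\times\dots\times\D_n$ is \emph{Arrow-consistent} if some Arrovian swf on it has no dictator.
\end{defn}

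\begin{example}\label{E1}
Let $A=\{1,2,3\}$, and let $\D$ consist of all linear orders except $213$. Consider the rule that copies the first voter's ranking, except that it puts $2$ above $3$ only if everyone does. Whenever a member of $\D$ ranks $2$ above $3$, the two are consecutive, so the outcome is a linear order. The rule is Arrovian and has no dictator. \hfill$\blacksquare$
\end{example}

An Arrovian swf on $\D^n$ without a dictator extends to $\D^{n+1}$ by ignoring the new voter. She is not a dictator, since she may have the same preference as voter 1. This gives the following remark.

\begin{remark}\label{R1}
If $\D^n$ is Arrow-consistent, so is $\D^{n+1}$.
\end{remark}

In the decision problems below, each domain is given by a list of its members. Hardness refers to polynomial-time many-one reductions, and NEXP denotes nondeterministic exponential time.

\section{Results}\label{S3}

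\subsection{A Characterization for Connected Domains}

A preference $R'$ \emph{refines} $R$ if $x\,P\,y$ implies $x\,P'\,y$.

\begin{defn}
A domain $\D$ is \emph{connected} if
\begin{enumerate}
\item every refinement of a member of $\D$ belongs to $\D$, and
\item any two linear orders in $\D$ are joined by a sequence of linear orders in $\D$, each obtained from its predecessor by swapping two consecutive alternatives.
\end{enumerate}
\end{defn}

For linear orders this is the usual notion, as in \citet{Sato}. It also covers the preferences represented by any connected open set of utility vectors in $\mathbb{R}^A$.

\begin{defn}
The \emph{decisiveness graph} $G(\D)$ has the contested pairs as vertices. It has an arc from $xy$ to $xz$ whenever $xyz$ and $yzx$ occur in $\D$, and an arc from $yz$ to $xz$ whenever $xyz$ and $zxy$ occur in $\D$.
\end{defn}

Each arc is one step of Arrow's argument: a coalition that prevails on the first pair must prevail on the second. On connected domains, these steps decide the matter.

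\begin{theorem}\label{T1}
Let $\D$ be a connected domain with at least two members, and let $n\geq2$. Then $\D^n$ is Arrow-consistent if and only if $G(\D)$ is not strongly connected.
\end{theorem}

The condition can be checked in polynomial time. In Example \ref{E1}, the domain is connected and no arc enters the vertex $23$.

\subsection{Hardness for General Domains}

We first bound the number of voters that need to be considered when indifference is allowed.

\begin{prop}\label{P1}
Let $\D$ be any domain and let $n\geq 3$. Then $\D^n$ is Arrow-consistent if and only if $\D^3$ is.
\end{prop}

Every Arrow-consistent common domain therefore has a short certificate, namely an swf for at most three voters. Deciding whether such a certificate exists is hard.

\begin{theorem}\label{T2}
For each fixed $n\geq2$, deciding whether $\D^n$ is Arrow-consistent is NP-complete, even if $\D$ contains only linear orders. The problem remains in NP for arbitrary $\D$ when $n$ is part of the input.
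\end{theorem}

The proof reduces from 3-satisfiability. We place a partial order on the alternatives and include many rankings that respect it. These force some voter to prevail except where her preference inverts the partial order. We then add rankings that rearrange small sets of alternatives. One set of six alternatives says that if the voter is overruled on a first pair, she is overruled on a second or a third. A set of five says that she is not overruled on both of two pairs. Copies of Example \ref{E1} and its mirror image carry implications between these sets. Finally, any departure from dictatorship is made to spread to one distinguished pair, and from that pair to every clause.

\section{Beyond Common Domains}\label{S4}

Proposition \ref{P1} is proved by giving many voters the same preference, which may be impossible when their domains differ. The next theorem shows that the problem itself becomes harder.

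\begin{theorem}\label{T3}
Given domains $\D_1,\dots,\D_n$, deciding whether $\D_1\times\dots\times\D_n$ is Arrow-consistent is NEXP-complete, even if all domains contain only linear orders.
\end{theorem}

The reduction is from formulas in which each existential variable may depend only on a prescribed set of universal variables. Each universal variable becomes a voter, and each existential variable is read from the social ranking of a pair. A voter can change her ranking of that pair only if her variable is in the prescribed set. Independence then enforces exactly the required dependencies.

\begin{cor}\label{C1}
The problem in Theorem \ref{T3} is in neither NP nor coNP. In particular, it has no polynomial-time algorithm.
\end{cor}

Decomposability asserts the existence of an object of polynomial size whose properties can be checked in polynomial time. By Corollary \ref{C1}, no condition of that form characterizes either Arrow-consistency or its failure for voter-specific domains. The reduction to a few voters also fails.

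\begin{remark}\label{R2}
For every $k\geq1$ there is an Arrow-consistent product of $k+3$ domains on which every Arrovian swf without a dictator depends on at least $k$ voters.
\end{remark}

\section{Discussion}\label{S5}

\subsection{Existing Results on Arrow-consistent Domains}

\citet{KM} require the social ordering to be linear. Our hardness results hold under either convention, because the rules we construct produce linear orders while our impossibility arguments allow social indifference. Thus deciding decomposability is NP-complete. \citet{KR80} extend decomposability to private alternatives, where the voters' domains differ but are symmetric copies of one another. Corollary \ref{C1} rules out an extension to arbitrary products.

\citet{STV} pose their question for a domain given by a membership oracle, and also ask whether the problem is in NP. Theorem \ref{T2} gives hardness even when the entire domain is visible. With only oracle access, a short counting argument excludes membership in NP. It uses the domains with an inseparable pair introduced by \citet{KR78}.

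\begin{remark}\label{R3}
Let $m\geq4$. Any deterministic or nondeterministic algorithm that recognizes Arrow-consistent common domains of linear orders from membership queries needs at least $m!/2-(m-1)!$ queries on some input.
\end{remark}

Sufficient conditions for dictatorship are given by \citet{KMS} and \citet{OS}, among others. For linear orders, the sufficiency of strong connectedness in Theorem \ref{T1} follows from \citet{KM}, and a graph of this kind is used by \citet{STV}. Theorem \ref{T1} adds the converse on connected domains and allows indifference.

\subsection{Results on Related Aggregation Problems}

When the collective outcome must lie in the domain, \citet{DH} characterize the binary domains that force dictatorship, and \citet{KKL} show how to recognize them in polynomial time. Theorem \ref{T2} shows that letting society choose any ordering changes the complexity, unless $\mathrm{P}=\mathrm{NP}$.

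Hardness at the level of NEXP is known for homomorphisms from products of relational structures \citep{Willard,tCD}. Those results do not apply directly here, since our constraints must come from orderings and the dictatorial rules always satisfy them. Passing decisiveness along the edges of a graph on the alternatives, as the links in our reductions do, is also the method of \citet{ACS} and \citet{PPS} for strategy-proof and locally strategy-proof choice functions.

\section{Conclusion}\label{S6}

Recognizing the domains that escape Arrow's theorem takes polynomial time for connected common domains, is NP-complete for common domains, and is NEXP-complete for voter-specific domains. We do not know whether three voters can be replaced by two in Proposition \ref{P1}, as they can for linear orders. The complexity for voter-specific domains that are all connected also remains open.

\newpage
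\section*{Appendix}

\subsection*{1. Foundational Lemmas}

An \emph{assignment} $Z$ gives a value $Z_{xy}\in\{0,1\}$ to each ordered pair of distinct alternatives. The value $1$ will mean that a preference for $x$ over $y$ is overruled. For a pattern $xyz$, consider the condition
\begin{equation}\label{star}
\min(Z_{xy},Z_{yz})\leq Z_{xz}\leq\max(Z_{xy},Z_{yz}).\tag{$*$}
\end{equation}

\begin{lemma}\label{L1}
Let $P$ be a linear order and $Z$ an assignment.
\begin{enumerate}
\item[(a)] If \eqref{star} holds whenever $x\,P\,y\,P\,z$, then reversing all pairs $x\,P\,y$ with $Z_{xy}=1$ yields a linear order.
\item[(b)] Let $\succsim$ be a weak order. Suppose that for all $x\,P\,y$ we have $Z_{xy}=1$ exactly when $y\succsim x$. Then \eqref{star} holds whenever $x\,P\,y\,P\,z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A triple $x\,P\,y\,P\,z$ becomes a cycle only if $xz$ alone is reversed, or $xy$ and $yz$ alone are reversed. Condition \eqref{star} excludes both. (b) The two inequalities follow from the transitivity of $\succsim$ and of $\succ$, respectively.
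\end{proof}

An assignment is \emph{admissible} for $\D$ if it vanishes on uncontested pairs and the following hold for every pattern $xyz$ that occurs in $\D$:
\begin{enumerate}
\item[(A1)] if $yzx$ occurs, then $Z_{xz}\leq Z_{xy}$;
\item[(A2)] if $zxy$ occurs, then $Z_{xz}\leq Z_{yz}$;
\item[(A3)] if $zyx$ occurs, then \eqref{star} holds.
\end{enumerate}
Let $F$ be an Arrovian swf on $\D^n$ and let $S\subseteq N$. Put $Z^S_{xy}=1$ if $xy$ is contested and $y\succsim x$ when the members of $S$ strictly prefer $x$ and all others strictly prefer $y$. Put $Z^S_{xy}=0$ otherwise. The next lemma is essentially due to \citet{KM} and \citet{STV}.

\begin{lemma}\label{L2}
\begin{enumerate}
\item[(a)] Each $Z^S$ is admissible.
\item[(b)] If $\D$ consists of linear orders and some admissible $Z$ is not constant on the contested pairs, then $\D^n$ is Arrow-consistent for all $n\geq2$.
\end{enumerate}
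\end{lemma}

\begin{proof}
(a) Give $S$ the pattern $xyz$, and give the other voters the second pattern in the condition. In (A1), the Pareto principle gives $y\succ z$, so $x\succ y$ implies $x\succ z$. In (A2), it gives $x\succ y$, so $y\succ z$ implies $x\succ z$. Condition (A3) follows from the transitivity of $\succsim$ and $\succ$.

(b) At a profile $(P,Q)\in\D^2$, reverse those pairs $x\,P\,y$ for which $y\,Q\,x$ and $Z_{xy}=1$. Suppose $x\,P\,y\,P\,z$. If $Q$ has pattern $xyz$, $yxz$ or $xzy$, then $xz$ is not reversed and at most one of $xy,yz$ is. The other three patterns are covered by (A1)--(A3). By Lemma \ref{L1}(a), the outcome is a linear order. The rule is Arrovian. Voter 1 can be overruled on a contested pair with value $1$, and voter 2 on the reverse of one with value $0$. Remark \ref{R1} completes the proof.
\end{proof}

\subsection*{2. The Proof of Theorem \ref{T1}}

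\begin{proof}
Let $\mathbb{L}$ be the set of linear orders in $\D$. Since $\D$ is closed under refinement, $\mathbb{L}$ has the same patterns and contested pairs as $\D$. Moreover, a pair that is tied in some member of $\D$ is contested. As $|\D|\geq2$, contested pairs exist. The six patterns on a triple form a hexagon
\[xyz,\quad yxz,\quad yzx,\quad zyx,\quad zxy,\quad xzy.\]
Swapping two consecutive alternatives moves a pattern by at most one step. Hence the patterns that occur form a connected part of this hexagon.

Suppose that $G(\D)$ is not strongly connected. Choose a vertex from which not every vertex can be reached. Let $Z$ be $1$ on the unreachable vertices and $0$ on all other pairs. Then $Z$ satisfies (A1) and (A2), and is not constant on the contested pairs. To verify (A3), suppose that $xyz$ and $zyx$ occur. There are two cases.

Case 1: $yxz$ and $yzx$ occur. Then (A2) for $yxz$ and (A1) for $xyz$ give $Z_{yz}\leq Z_{xz}\leq Z_{xy}$.

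Case 2: $xzy$ and $zxy$ occur. Then (A1) for $xzy$ and (A2) for $xyz$ give $Z_{xy}\leq Z_{xz}\leq Z_{yz}$.

So $Z$ is admissible, and Lemma \ref{L2}(b) gives an Arrovian swf on $\mathbb{L}^n$ without a dictator. It extends to $\D^n$ by first breaking all individual ties according to one fixed linear order.

Conversely, suppose that $G(\D)$ is strongly connected, and let $F$ be Arrovian. By Lemma \ref{L2}(a), $Z^S$ does not increase along arcs, so it is constant on the contested pairs. Call $S$ \emph{winning} if the constant is $0$. By the Pareto principle, $N$ is winning and $\emptyset$ is not.

\begin{claim}\label{Cl1}
Supersets of winning sets are winning. If $S$ is not winning, then $N\setminus S$ is.
\end{claim}

Since $G(\D)$ has an arc, three consecutive patterns of some hexagon occur. Name them $xyz,yxz,yzx$. Let $S$ be winning and $S\subseteq T$. Give these patterns to $S$, $T\setminus S$ and $N\setminus T$, respectively. Then $x\succ y\succ z$, and exactly the members of $T$ prefer $x$ to $z$. So $T$ is winning. If $S$ is not winning, give $xyz$ to $S$ and $yzx$ to the others. Then $y\succ z\succsim x$, so $N\setminus S$ is winning.

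\begin{claim}\label{Cl2}
Some singleton is winning.
\end{claim}

Fix $Q\in\mathbb{L}$. Some arc leaves the set of contested pairs $uv$ with $u\,Q\,v$. If the arc comes from patterns $xyz$ and $yzx$, then $Q$ has pattern $zxy$. If it comes from $xyz$ and $zxy$, then $Q$ has pattern $yzx$. In either case $xyz$, $yzx$ and $zxy$ all occur. Let $S$ be a minimal winning set and let $i\in S$. Give these three patterns to $\{i\}$, $S\setminus\{i\}$ and $N\setminus S$, respectively. If $\{i\}$ were not winning, the complements of all three sets would be winning, by Claim \ref{Cl1} and the minimality of $S$. This would give $x\succ y\succ z\succ x$. So $\{i\}$ is winning.

It remains to show that $i$ is a dictator. Take a profile with $x\,P_i\,z$. If $xz$ is uncontested, all voters strictly prefer $x$, and $x\succ z$. Otherwise some arc enters $xz$, so some pattern $xyz$ occurs. Give this pattern to $i$. Refine every other preference by placing $y$ just above the rest of its indifference class. No ranking of $\{x,z\}$ changes, and nobody is now indifferent on $\{x,y\}$ or $\{y,z\}$. Every set containing $i$ is winning. With the Pareto principle for uncontested pairs, this gives $x\succ y\succ z$. By independence, $x\succ z$ at the original profile.
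\end{proof}

\subsection*{3. The Proof of Proposition \ref{P1}}

\begin{proof}
If $|\D|=1$, every voter is a dictator. We may therefore assume $|\D|\geq2$.

Case 1: No pair is contested. Take one member of $\D$, break its ties using the other members in turn, and break any remaining ties arbitrarily. The resulting linear order $T$ refines every member of $\D$. Each member is thus determined by the $T$-consecutive pairs that it ties. So some $T$-consecutive pair $a\,T\,b$ is tied in one member and strict in another. Choose $T$ when all voters strictly prefer $a$ to $b$, and otherwise choose $T$ with $a$ and $b$ swapped. For every $n\geq2$ this rule is Arrovian and has no dictator.

Case 2: Some pair $ab$ is contested. We use the ultrafilter argument of \citet{KS}. By Remark \ref{R1}, it suffices to assume that $\D^3$ is not Arrow-consistent and to find a dictator for an Arrovian swf $F$ on $\D^n$. Let $\mathcal{U}=\{S: Z^S_{ab}=0\}$. Then $N\in\mathcal U$ and $\emptyset\notin\mathcal U$.

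Partition $N$ into three possibly empty parts, and give the members of each part a common preference. This defines an Arrovian swf for three voters, so one part dictates. That part belongs to $\mathcal U$ and the other two do not.

Let $S$ be minimal in $\mathcal U$ and let $i\in S$. The partition $(S,N\setminus S,\emptyset)$ shows that $N\setminus S\notin\mathcal U$. The partition $(\{i\},S\setminus\{i\},N\setminus S)$ then shows that $\{i\}\in\mathcal U$. Any set that omits $i$ appears in a partition alongside $\{i\}$, and so is not in $\mathcal U$. Hence the dictating part always contains $i$. Given a profile and a pair, partition the voters by their ranking of that pair. Independence shows that $i$ is a dictator.
\end{proof}

\subsection*{4. The Proof of Theorem \ref{T2} and Theorem \ref{T3}}

\subsubsection*{4.1 Domains Built from Partial Orders}

Both reductions construct a partially ordered set $(X,<)$ and take $A=X\cup\{g,h\}$, where $g$ and $h$ are incomparable with all other elements. A pair $xy$ with $x<y$ is an \emph{inversion}. A linear order \emph{contains} this inversion if it ranks $x$ above $y$, and is \emph{regular} if it contains no inversion.

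Every regular order on a subset of $A$ extends to a regular order on $A$. Let $\mathbb{B}$ consist of one such extension for each regular order on each triple. Then $|\mathbb B|\leq m^3$. All six patterns on $\{g,h,x\}$ occur in $\mathbb B$ for every $x\in X$. So does $xgy$, whenever $x,y\in X$ and $xy$ is not an inversion.

A set $\Gamma\subseteq X$ is \emph{convex} if $x<y<z$ and $x,z\in\Gamma$ imply $y\in\Gamma$. A convex set is consecutive in some regular order on $A$. To obtain one, put at the bottom the elements outside $\Gamma$ that lie below some element of $\Gamma$, then $\Gamma$, then the rest. For a linear order $\sigma$ on $\Gamma$, let $\hat\sigma$ be such a regular order with the block $\Gamma$ rearranged as $\sigma$. Every inversion contained in $\hat\sigma$ lies in $\Gamma$, and so does every element ranked between its two ends. All these orders can be computed in polynomial time.

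We will use the following observation repeatedly. Suppose that $Z$ vanishes outside the inversions and that $xz$ is not an inversion. Then $Z_{xz}=0$, and $\min(Z_{xy},Z_{yz})=0$ because $<$ is transitive. So \eqref{star} and (A1)--(A3) hold for $xyz$. Only patterns $xyz$ with $x<z$ need to be checked, and we call these \emph{critical}.

\begin{lemma}\label{L3}
Let $\D_1,\dots,\D_n$ be domains of linear orders on $A$. Suppose that all six patterns on $\{g,h,x\}$ occur in each of them, for every $x\in X$. For every Arrovian swf there is a voter $d$ such that $x\,P_d\,y$ implies $x\succ y$ whenever $\{x,y\}$ meets $\{g,h\}$, and also whenever $xgy$ occurs in $\D_d$.
\end{lemma}

\begin{proof}
Arrow's theorem states that an Arrovian swf on all profiles of linear orders over three alternatives has a dictator. By independence, it applies to each triple $\{g,h,x\}$. These triples share the pair $\{g,h\}$, so they have the same dictator $d$. For the last assertion, replace $P_d$ by an order with pattern $xgy$. Then $x\succ g\succ y$, and independence applies.
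\end{proof}

In particular, if $\mathbb B\subseteq\D_d$, then $d$ can be overruled only on inversions.

\subsubsection*{4.2 The Gadgets}

A \emph{gadget} is a partially ordered set $\Gamma$ with a list of linear orders and a list of \emph{terminals}. Each terminal is an inversion $xy$ with no element strictly between $x$ and $y$ under $<$. A \emph{swap order} is a linear order on $\Gamma$ whose only inversion is a terminal, the two ends of which are ranked consecutively. The domain $\D(\Gamma)$ consists of the listed orders, all swap orders and all regular orders on $\Gamma$. A \emph{solution} of $\Gamma$ is an assignment that is admissible for $\D(\Gamma)$ and vanishes outside the inversions.

Table \ref{Tab1} lists five gadgets. In NAND, the element $a$ is incomparable with $1$ and $2$. In OR, we call $56$ the \emph{input} and $12$ and $45$ the \emph{outputs}.

\begin{table}[ht]\centering\small
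\begin{tabular}{llll}
Gadget & Partial order & Terminals & Listed orders\\\hline
ROOT & $1<2$ & $12$ & none\\
UP & $1<2<3$ & $12,\ 23$ & $123,\ 132$\\
DOWN & $1<2<3$ & $12,\ 23$ & $123,\ 213$\\
OR & $1<2<\dots<6$ & $56,\ 12,\ 45$ & $623451,\ 623541,\ 625341,\ 612543,$\\
&&& $625413,\ 543261,\ 254361$\\
NAND & $1<2<3<4,\ a<3$ & $a3,\ 34,\ 12$ & $a2341,\ 324a1,\ 4a123,\ 4a213$
\end{tabular}
\caption{The gadgets}\label{Tab1}
\end{table}

\begin{lemma}\label{L4}
\begin{enumerate}
\item[(a)] The terminal of ROOT may take either value. The solutions of UP are given by $Z_{13}=Z_{12}\leq Z_{23}$, and those of DOWN by $Z_{13}=Z_{23}\leq Z_{12}$.
\item[(b)] Values on the terminals of OR extend to a solution if and only if $Z_{56}\leq\max(Z_{12},Z_{45})$.
\item[(c)] Every solution of NAND has $\min(Z_{a3},Z_{34})=0$. Any such values of $Z_{a3}$ and $Z_{34}$ extend to a solution.
\item[(d)] In each gadget, a solution that vanishes on all terminals vanishes identically.
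\end{enumerate}
\end{lemma}

\begin{proof}
On a chain $p<q<r$, the critical patterns are $prq$, $qpr$ and $pqr$, and the pattern $rqp$ always occurs. Provided that $prq$ and $qpr$ do not both occur, (A1)--(A3) amount to the following rules.
\begin{itemize}
\item If $prq$ occurs, then $Z_{pq}\leq Z_{pr}$.
\item If $qpr$ occurs, then $Z_{qr}\leq Z_{pr}$.
\item If $pqr$ occurs, then \eqref{star} holds for it. In this case we also have $Z_{pr}\leq Z_{pq}$ if $qrp$ occurs, and $Z_{pr}\leq Z_{qr}$ if $rpq$ occurs.
\end{itemize}
We verify (d) along with the other parts.

(a) ROOT has no triple. In UP all patterns except $213$ occur, so the conditions are $Z_{12}\leq Z_{13}=\min(Z_{12},Z_{23})$. In DOWN all except $132$ occur, so they are $Z_{23}\leq Z_{13}=\min(Z_{12},Z_{23})$. Part (d) follows for these gadgets.

(b) Table \ref{Tab2} lists, for all twenty triples of OR, the patterns that occur other than the regular one. No triple has both $prq$ and $qpr$, so the rules above give the last column.

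\begin{table}[ht]\centering\small
\begin{tabular}{lll}
Triple & Patterns & Conditions\\\hline
123 & 123, 213, 231, 312 & $Z_{23}\leq Z_{13}=\min(Z_{12},Z_{23})$\\
124 & 124, 241, 412 & $Z_{14}=\min(Z_{12},Z_{24})$\\
125 & 125, 251, 512 & $Z_{15}=\min(Z_{12},Z_{25})$\\
126 & 261, 612 & none\\
134 & 143, 341, 413 & $Z_{13}\leq Z_{14}$\\
135 & 153, 351, 513 & $Z_{13}\leq Z_{15}$\\
136 & 361, 613 & none\\
145 & 154, 451 & $Z_{14}\leq Z_{15}$\\
146 & 461, 614 & none\\
156 & 561, 615 & none\\
234 & 234, 243 & $Z_{23}\leq Z_{24}\leq\max(Z_{23},Z_{34})$\\
235 & 235, 253 & $Z_{23}\leq Z_{25}\leq\max(Z_{23},Z_{35})$\\
236 & 236, 326, 623 & $Z_{26}=Z_{36}$\\
245 & 245, 254, 452 & $Z_{24}=Z_{25}$\\
246 & 246, 426, 624 & $Z_{26}=Z_{46}$\\
256 & 256, 526, 562, 625 & $Z_{56}\leq Z_{26}=\min(Z_{25},Z_{56})$\\
345 & 345, 354, 453, 534 & $Z_{34}\leq Z_{35}=\min(Z_{34},Z_{45})$\\
346 & 436, 634 & $Z_{46}\leq Z_{36}$\\
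356 & 536, 563, 635 & $Z_{56}\leq Z_{36}$\\
456 & 546, 564, 645 & $Z_{56}\leq Z_{46}$
\end{tabular}
\caption{The conditions for OR}\label{Tab2}
\end{table}

Every solution therefore satisfies
\[Z_{56}\leq Z_{26}\leq Z_{25}\leq\max(Z_{23},Z_{35})\leq\max(Z_{12},Z_{45}).\]
Suppose both outputs are $0$. Then rows 123, 124, 125 and 345 make $Z$ vanish on $13$, $23$, $14$, $15$, $34$ and $35$. The displayed inequalities and rows 245, 236 and 246 make it vanish on $25$, $26$, $56$, $24$, $36$ and $46$. The pair $16$ is uncontested. This proves (d) for OR.

Conversely, let $\alpha,\beta,\gamma\in\{0,1\}$ satisfy $\alpha\leq\max(\beta,\gamma)$. Every row is satisfied by
\begin{align*}
Z_{26}=Z_{36}=Z_{46}=Z_{56}&=\alpha, & Z_{12}=Z_{13}=Z_{14}=Z_{15}=Z_{23}&=\beta,\\
Z_{34}=Z_{35}=Z_{45}&=\gamma, & Z_{24}=Z_{25}&=\max(\beta,\gamma).
\end{align*}

(c) Regular orders and swap orders have no critical patterns. The four listed orders of NAND have the eight shown in Table \ref{Tab3}. In the rows where $xy$ is not an inversion, $Z_{xy}=0$ and (A3) adds nothing to (A2).

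\begin{table}[ht]\centering\small
\begin{tabular}{llll}
$xyz$ & $yzx$ occurs & $zxy$ occurs & Conditions\\\hline
$a23$ & no & yes & $Z_{a3}\leq Z_{23}$\\
$a13$ & no & yes & $Z_{a3}\leq Z_{13}$\\
$a24$ & yes & yes & $Z_{a4}=0$\\
$a34$ & yes & yes & $Z_{a4}=\min(Z_{a3},Z_{34})$\\
$234$ & yes & yes & $Z_{24}=\min(Z_{23},Z_{34})$\\
$324$ & no & yes & $Z_{34}\leq Z_{24}$\\
$123$ & yes & yes & $Z_{13}=\min(Z_{12},Z_{23})$\\
$213$ & no & yes & $Z_{23}\leq Z_{13}$
\end{tabular}
\caption{The conditions for NAND}\label{Tab3}
\end{table}

The third and fourth rows give $\min(Z_{a3},Z_{34})=0$. Given such values, all rows are satisfied by $Z_{12}=Z_{13}=Z_{23}=1$, $Z_{24}=Z_{34}$ and $Z_{a4}=0$. Finally, every solution has $Z_{24}\leq Z_{23}\leq Z_{13}\leq Z_{12}$, and $14$ is uncontested. This proves (d) for NAND.
\end{proof}

\subsubsection*{4.3 The Proof of Theorem \ref{T2}}

\begin{proof}
By Proposition \ref{P1}, we may assume $n\leq3$ when proving membership in NP. An swf is then a table with at most $|\D|^3$ entries. Its properties can be checked in polynomial time.

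For hardness, let $\varphi$ be a non-empty conjunction of clauses, each with three literals that need not be distinct. Take the following disjoint and mutually incomparable \emph{main gadgets}:
\begin{itemize}
\item one ROOT, whose terminal we call $\rho$;
\item one NAND for each variable $v$, with $a3$ representing $v$ and $34$ representing $\neg v$;
\item two ORs, $O$ and $O'$, for each clause.
\end{itemize}
We join terminals by directed \emph{links} according to the following scheme.
\begin{enumerate}
\item[(W1)] For each clause $\ell_1\vee\ell_2\vee\ell_3$, link $\rho$ to the input of $O$. Link the two outputs of $O$ to the terminal of $\ell_1$ and to the input of $O'$, respectively. Link the two outputs of $O'$ to the terminals of $\ell_2$ and $\ell_3$, respectively.
\item[(W2)] Link every terminal of a main gadget, other than $\rho$, to $\rho$.
\end{enumerate}

Every link joins two different main gadgets. A link from $pq$ to $p'q'$ consists of two new elements $r,s$, with $q<r$, $q'<r$ and $r<s$, together with four gadgets. These are UP on $p<q<r$, UP on $q<r<s$, DOWN on $q'<r<s$, and DOWN on $p'<q'<r$. By Lemma \ref{L4}(a), their solutions satisfy
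\begin{equation}\label{link}
Z_{pq}\leq Z_{qr}\leq Z_{rs}\leq Z_{q'r}\leq Z_{p'q'}.
\end{equation}
Conversely, any values with $Z_{pq}\leq Z_{p'q'}$ extend to solutions of all four gadgets: give every other inversion in them the value $Z_{pq}$.

Let $(X,<)$ consist of all these elements under the transitive closure of the stated relations. No element of a main gadget lies above an element outside it, so the main gadgets keep their order and are convex. In a link, the elements below $r$ are $q$, $q'$ and the elements below them. Since the two main gadgets are incomparable, only $q$ lies between $p$ and $r$, and only $r$ lies between $q$ and $s$. The same holds for $p'$ and $q'$. Hence all gadgets are convex. Moreover, two distinct gadgets share either at most one element or exactly the two ends of a common terminal. Define
\[\D=\mathbb B\cup\{\hat\sigma:\ \Gamma\text{ is a gadget and }\sigma\in\D(\Gamma)\}.\]
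This domain can be computed in polynomial time.

\begin{claim}\label{Cl3}
An assignment that vanishes outside the inversions is admissible for $\D$ if and only if it restricts to a solution of every gadget and vanishes on pairs that lie in no gadget.
\end{claim}

We first show that the restriction of $\D$ to a gadget $\Gamma$ is exactly $\D(\Gamma)$. It contains $\D(\Gamma)$ by construction, and members of $\mathbb B$ restrict to regular orders. Let $\hat\sigma$ come from another gadget $\Gamma'$. In its restriction to $\Gamma$, the set $\Gamma\cap\Gamma'$ is consecutive and includes every inversion. So this restriction is a regular order or a swap order.

Every contested inversion of $\D$ lies in a gadget, and so does every critical pattern that occurs in $\D$. Within a gadget $\Gamma$, the domains $\D$ and $\D(\Gamma)$ have the same contested pairs and patterns. The claim follows.

\begin{claim}\label{Cl4}
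The formula $\varphi$ is satisfiable if and only if some non-zero assignment that vanishes outside the inversions is admissible for $\D$.
\end{claim}

Suppose that $\varphi$ is satisfied. Give each literal's terminal the truth value of that literal. Give $\rho$ and the input of each $O$ the value $1$. Give each output the value of the terminal to which (W1) links it, and give the input of each $O'$ the maximum of its outputs. These values do not decrease along any link. By Lemma \ref{L4} they extend to solutions of all gadgets, and Claim \ref{Cl3} applies.

Conversely, let $Z$ be such an assignment. If $Z_\rho=0$, then (W2) and \eqref{link} make $Z$ vanish on all terminals, including those within links. Lemma \ref{L4}(d) and Claim \ref{Cl3} then give $Z=0$. Hence $Z_\rho=1$. By (W1) and Lemma \ref{L4}(b), each clause has a literal whose terminal has value $1$. By Lemma \ref{L4}(c), no two such literals are complementary. So $\varphi$ is satisfiable, which proves the claim.

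We can now finish the proof. If $\varphi$ is satisfiable, the assignment in Claim \ref{Cl4} is non-zero and vanishes on the contested pair $gh$. By Lemma \ref{L2}(b), $\D^n$ is Arrow-consistent.

Conversely, take an Arrovian swf on $\D^n$ without a dictator, and let $d$ be given by Lemma \ref{L3}. At some profile we have $x\,P_d\,y$ and $y\succsim x$. Let $S$ be the set of voters who prefer $x$ to $y$ there. By the Pareto principle $S\neq N$, so $xy$ is contested and $Z^S_{xy}=1$. The assignment $Z^S$ is admissible by Lemma \ref{L2}(a). It vanishes outside the inversions, because $d\in S$ and $\mathbb B\subseteq\D$. By Claim \ref{Cl4}, $\varphi$ is satisfiable.
\end{proof}

\subsubsection*{4.4 The Proof of Theorem \ref{T3}}

A \emph{dependency quantified formula} consists of universal variables $\xi_1,\dots,\xi_k$, existential variables $\eta_1,\dots,\eta_l$, sets $K_1,\dots,K_l\subseteq\{1,\dots,k\}$, and a non-empty conjunction $\varphi$ of three-literal clauses in these variables. It is \emph{true} if there are Boolean functions $\eta_j(\xi)$, each depending only on the coordinates in $K_j$, that satisfy $\varphi$ for every $\xi\in\{0,1\}^k$.

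\begin{prop}[\citealp{PRA}]\label{P2}
Deciding whether a dependency quantified formula is true is NEXP-complete.
\end{prop}

The restriction to three-literal clauses is obtained by the usual addition of existential variables that may depend on all of $\xi$; see also \citet{LV}.

\begin{proof}[Proof of Theorem \ref{T3}]
The number of profiles is at most exponential in the input size. An swf can therefore be guessed and checked in exponential time, so the problem is in NEXP. For hardness, fix a dependency quantified formula and let $n=k+3$.

\medskip\noindent\emph{Step 1: The alternatives.} Take the following disjoint and mutually incomparable \emph{parts}. Some come with \emph{block orders}, which are linear orders on subsets of the part.
\begin{itemize}
\item The root part is a chain $p<q$ with terminal $\rho=pq$.
\item Each literal $\xi_i$ or $\neg\xi_i$ has a universal part $p<q$, whose terminal $pq$ represents it.
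\item Each $\eta_j$ has an existential part $x<y<z$ with block order $xyz$. The terminal $xy$ represents $\eta_j$, and the terminal $yz$ represents $\neg\eta_j$.
\item Each clause has two disjunction parts $O$ and $O'$. Each consists of $x<y<z$ and $x<t$, with $t$ incomparable to $y$ and $z$. Its block orders are $xyz$ and $yxzt$. Its terminals are the input $xt$ and the outputs $xy$ and $yz$.
\end{itemize}
Join the terminals by the scheme (W1)--(W2), with parts in place of main gadgets. A link from $pq$ to $p'q'$ now consists of one new element $r$, with $p<r$ and $p'<r$, and of the block orders $prq$, $pp'r$ and $p'q'r$. Let $(X,<)$ be the resulting partial order. No element of a part lies above an element outside it, and nothing lies strictly between $p$ and $r$ or between $p'$ and $r$. So the underlying set of each block order is convex.

\medskip\noindent\emph{Step 2: Voter 1.} Let $\D_1=\mathbb B\cup\{\hat\sigma:\sigma\text{ is a block order}\}$. Call an inversion \emph{live} if some member of $\D_1$ contains it. Every terminal is live. Call an assignment \emph{feasible} if it vanishes outside the live pairs and satisfies \eqref{star} for every pattern occurring in $\D_1$. The critical patterns all lie in block orders, and they give exactly the following conditions:
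\begin{align}
&\min(Z_{xy},Z_{yz})\leq Z_{xz}\leq\max(Z_{xy},Z_{yz}) &&\text{in existential and disjunction parts},\label{f1}\\
&Z_{yz}\leq Z_{xz}\ \text{ and }\ Z_{xt}\leq Z_{xz} &&\text{in disjunction parts},\label{f2}\\
&Z_{pq}\leq Z_{pr}\leq Z_{p'r}\leq Z_{p'q'} &&\text{in links}.\label{f3}
\end{align}

\begin{claim}\label{Cl5}
A non-zero feasible assignment has $Z_\rho=1$. If a feasible assignment has $Z_\rho=1$, then each clause has a literal whose terminal has value $1$.
\end{claim}

If $Z_\rho=0$, all terminals vanish by (W2) and \eqref{f3}. The other live pairs then vanish by \eqref{f1} and \eqref{f3}. By \eqref{f1} and \eqref{f2}, the input of a disjunction part is at most the maximum of its outputs. The second assertion therefore follows from (W1).

\medskip\noindent\emph{Step 3: The other voters.} Fix a regular order $T$ on $X$ in which every part is consecutive, for instance with all link elements at the top. Divide $T$ into \emph{segments}. Each root, universal or existential part is one segment, and every other element is a segment by itself. We define one order on $X$ for each of voters 2 and 3. For voter $3+i$ we define two, indexed by the value of $\xi_i$.
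\begin{itemize}
\item The segments appear as in $T$, except that voter $3+i$ reverses their sequence when $\xi_i=1$.
\item The root part is always ranked $qp$.
\item A universal part is ranked $pq$, except that voter $3+i$ ranks it $qp$ when its literal is the true one of $\xi_i$ and $\neg\xi_i$.
\item The part of $\eta_j$ is ranked $yxz$ by voter 2 and $xzy$ by voter 3. Voter $3+i$ ranks it $xzy$ if $i\in K_j$ and $\xi_i=1$, and $yxz$ otherwise.
\end{itemize}
The domain of each of these voters consists of all ways of inserting $g$ and $h$ into her one or two orders. All domains can be listed in polynomial time. Every profile determines a vector $\xi\in\{0,1\}^k$, and every vector arises. The rankings of voters $2,\dots,n$ have the following properties, which cover all live pairs.
\begin{enumerate}
\item[(V1)] If a live pair $uv$ meets two segments, voter 2 prefers $v$ to $u$, and the rankings of $\{u,v\}$ determine $\xi$.
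\item[(V2)] In the root part, all these voters always prefer $q$ to $p$.
\item[(V3)] In a universal part, they all prefer $p$ to $q$ if and only if its literal is false.
\item[(V4)] In the part of $\eta_j$, they all prefer $x$ to $z$. Voter 2 prefers $y$ to $x$, and voter 3 prefers $z$ to $y$. The rankings of $\{x,y\}$ determine, and are determined by, $(\xi_i)_{i\in K_j}$. The same holds for $\{y,z\}$.
\end{enumerate}

\medskip\noindent\emph{Step 4: If the formula is true, the product is Arrow-consistent.} Fix functions $\eta_j$ that witness its truth. For each $\xi$, give the terminals the values used in the proof of Claim \ref{Cl4} for the truth assignment $(\xi,\eta(\xi))$. Give $xz$ the value $0$ in each existential part and the maximum of the outputs in each disjunction part. In each link, give $pr$ and $p'r$ the value of $pq$. Give all other pairs the value $0$. The resulting assignment $Z^\xi$ satisfies \eqref{f1}--\eqref{f3}, so it is feasible.

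At a profile that determines $\xi$, let the social ordering be $P_1$ with every pair $u\,P_1\,v$ satisfying $Z^\xi_{uv}=1$ reversed. By Lemma \ref{L1}(a), this is a linear order. By (V1)--(V4), the value $Z^\xi_{uv}$ is determined by the voters' rankings of $\{u,v\}$, so independence holds. By the same properties, $Z^\xi_{uv}=1$ only if some voter prefers $v$ to $u$, so the Pareto principle holds. Voter 1 can be overruled on $\rho$, and every other voter on $gh$. Hence there is no dictator.

\medskip\noindent\emph{Step 5: If the product is Arrow-consistent, the formula is true.} Take an Arrovian swf without a dictator, and let $d$ be given by Lemma \ref{L3}. Every voter other than voter 1 can insert $g$ anywhere in her orders. So $d\neq1$ would make $d$ a dictator. Hence $d=1$, and voter 1 can be overruled only on live pairs.

For a live pair $uv$, put $Z^\xi_{uv}=1$ if $v\succsim u$ at the profiles that determine $\xi$ and have $u\,P_1\,v$. This is well defined by independence. Let all other values be $0$. Applying Lemma \ref{L1}(b) to each $P_1\in\D_1$ shows that every $Z^\xi$ is feasible.

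Since voter 1 is not a dictator, some $Z^\xi$ is non-zero. By Claim \ref{Cl5} it has $Z^\xi_\rho=1$. By (V2) and independence, $Z^\xi_\rho=1$ for \emph{every} $\xi$. So for every $\xi$, each clause has a literal whose terminal has value $1$.

Define $\eta_j(\xi)=Z^\xi_{xy}$, where $xy$ is the terminal of $\eta_j$. By (V4) and independence, this function depends only on the coordinates in $K_j$. It remains to check that a literal whose terminal has value $1$ is true. For $\eta_j$ this holds by definition. For a universal literal it follows from (V3) and the Pareto principle. For $\neg\eta_j$, (V4) and the Pareto principle give $Z^\xi_{xz}=0$, so $Z^\xi_{yz}=1$ implies $Z^\xi_{xy}=0$ by \eqref{f1}. Hence the formula is true.

Steps 4 and 5, together with Proposition \ref{P2}, prove the theorem.
\end{proof}

\subsection*{5. The Proof of Corollary \ref{C1}, Remark \ref{R2} and Remark \ref{R3}}

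\begin{proof}[Proof of Corollary \ref{C1}]
The nondeterministic time hierarchy theorem gives $\mathrm{NP}\subsetneq\mathrm{NEXP}$ \citep{SFM}. So an NEXP-complete problem is not in NP. If it were in coNP, then $\mathrm{NP}\subseteq\mathrm{NEXP}\subseteq\mathrm{coNP}$. This would imply $\mathrm{NP}=\mathrm{coNP}=\mathrm{NEXP}$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Remark \ref{R2}]
Apply the construction for Theorem \ref{T3} with $l=k$, $K_i=\{i\}$ and clauses stating that $\eta_i=\xi_i$ for all $i$. This formula is true. By Step 5, for every Arrovian swf without a dictator, the value of $Z^\xi$ on the terminal of $\eta_i$ equals $\xi_i$. Hence the swf depends on each of the voters $4,\dots,k+3$.
\end{proof}

\begin{proof}[Proof of Remark \ref{R3}]
Fix distinct $a,b\in A$. Let $\D$ consist of the linear orders that rank $b$ above $a$ or rank $a$ immediately above $b$. The assignment equal to $1$ only on $ab$ is admissible, so $\D^n$ is Arrow-consistent by Lemma \ref{L2}(b).

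Each of the $m!/2-(m-1)!$ other linear orders $P$ has a pattern $acb$. In $\D\cup\{P\}$, all six patterns occur on $\{a,b,c\}$ and on every triple that omits $a$ or $b$. These triples cover all pairs and are connected through shared pairs. By Arrow's theorem they have a common dictator, so $(\D\cup\{P\})^n$ is not Arrow-consistent. An accepting computation on $\D$ must therefore query every such $P$.
\end{proof}

\end{document}
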